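\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{indentfirst}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{\sc A short analysis of the overdetermined system for plane fluid
motions in which every particle keeps its pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A plane motion of an ideal incompressible fluid in which every particle keeps
its pressure obeys the overdetermined system
\begin{equation}\label{eq:euler}
\begin{gathered}
u_t+uu_x+vu_y+p_x=0,\qquad v_t+uv_x+vv_y+p_y=0,\\
u_x+v_y=0,\qquad p_t+up_x+vp_y=0
\end{gathered}
\end{equation}
for the velocity $(u,v)$ and the pressure $p$. The same equations arise for a
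polytropic gas moving at constant density or at constant temperature. The
question of their compatibility goes back to L.\,V.~Ovsyannikov \cite{Ovs99},
who treated constant pressure in \cite{Ovs94}.

Where $\nabla p\ne0$, one can follow M.\,V.~Neshchadim and A.\,P.~Chupakhin
\cite{NeChup} and label the particles by $\eta=p$ and by a second variable
$\xi$ that makes the Jacobian equal to one. The position
$z(t,\xi,\eta)=x+iy$ of a particle then satisfies
\begin{gather}
z_\xi=iz_{tt},\label{eq:lin}\\
\Im(\bar z_\xi z_\eta)=1.\label{eq:jac}
\end{gather}

Families of such motions were found by N.\,A.~Inogamov \cite{Inogamov} and
S.\,V.~Khabirov \cite{Khabirov}. Yu.\,V.~Shan'ko \cite{Sh16,Sh17} showed that
Khabirov's list and its completeness proof have gaps, and solved the problem:
system \eqref{eq:lin}, \eqref{eq:jac} splits into three passive systems. His
proof, the only complete one known to us, is an elimination carried out with
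the help of computer algebra.

We give a proof of Shan'ko's theorem that can be checked by hand and uses no
results of these papers. The unknown we work with is the complex rate of
strain $s$. It satisfies a cubic Schr\"odinger equation, which forces $|s|$ to
be constant along a trajectory and $\arg s$ to be at most quadratic in $t$.
The main step is to exclude the quadratic term. Instead of eliminating
variables, we continue one identity to $t\to+\infty$, where one of its sides
stays bounded and the other does not.

\section{Reduction to three passive systems}

All functions are smooth. As in \cite{Sh16}, the analysis is local. We work in
small coordinate boxes, so that a function with a vanishing partial derivative
does not depend on the corresponding variable.

Let $z$ solve \eqref{eq:lin}, \eqref{eq:jac}, and put $a=z_\xi=iz_{tt}$,
$b=z_\eta$. Then
\begin{equation}\label{eq:ab}
a_\xi=ia_{tt},\qquad b_\xi=ib_{tt},\qquad a_\eta=b_\xi,\qquad
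\Im(\bar ab)=1 .
\end{equation}
In particular, $a,b$ is a basis of $\mathbb C$ over $\mathbb R$. The letter
$\psi$ will stand for either of $a$, $b$.

\begin{lemma}\label{lem:nls}
There are a real function $\omega$ and a complex function $s$ such that, with
$\rho=|s|^2$ and $h=\rho-\omega^2$,
\begin{gather}
\psi_t=i\omega\psi+s\bar\psi,\qquad \psi_{tt}=h\psi+s_t\bar\psi,
\label{eq:psi}\\
\omega_t=0,\qquad \omega_\xi=2\rho_t,\qquad
s_\xi=is_{tt}+2\omega s_t+2ihs.\label{eq:nls}
\end{gather}
\end{lemma}

\begin{proof}
A real-linear map of $\mathbb C$ is uniquely written as
$\psi\mapsto\alpha\psi+s\bar\psi$, and its trace is $2\Re\alpha$. Since the
determinant $\Im(\bar ab)$ is constant, the maps taking $(a,b)$ to $(a_t,b_t)$
and to $(a_\xi,b_\xi)$ have zero trace. For the first map this gives
$\psi_t=i\omega\psi+s\bar\psi$. Hence
\[
\psi_\xi=i\psi_{tt}=(ih-\omega_t)\psi+is_t\bar\psi ,
\]
and for the second map it gives $\omega_t=0$. It remains to compare the
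coefficients in
\begin{align*}
(\psi_t)_\xi&=(i\omega_\xi-\omega h-is\bar s_t)\psi
 +(s_\xi-\omega s_t-ihs)\bar\psi,\\
(\psi_\xi)_t&=(i\rho_t-\omega h+i\bar ss_t)\psi
 +(is_{tt}+\omega s_t+ihs)\bar\psi.\qedhere
\end{align*}
\end{proof}

Physically, $2\omega$ is the vorticity and $s$ is the rate of strain. Where
$s\ne0$ we write $s=re^{i\theta}$ with $r>0$.

\begin{lemma}\label{lem:modulus}
If $s\neq0$, then $r_t=\omega_\xi=0$ and
\begin{equation}\label{eq:polar}
r_\xi/r=-\theta_{tt},\qquad \theta_\xi=2h+2\omega\theta_t-\theta_t^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:nls}, $2\rho_{tt}=\omega_{t\xi}=0$. Put $j=\Im(\bar ss_t)$.
Multiplying the equation for $s$ by $\bar s$ and taking real parts, we get
$\rho_\xi=2\omega\rho_t-2j_t$. So $\rho$ and $j$ are real polynomials in $t$,
and
\[
q=\frac{s_t}{s}=\frac{\rho_t/2+ij}{\rho}
\]
is rational in $t$. The equation for $s$ reads
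\begin{equation}\label{eq:log}
s_\xi/s=i(q_t+q^2)+2\omega q+2ih,
\end{equation}
and the $t$-derivative of its left side is $q_\xi$.

Suppose that $\rho_t\ne0$ for some $\xi,\eta$. The linear function $\rho$ then
has a real zero $t=\tau$, at which $q$ has a simple pole with residue $c$,
$\Re c=1/2$. Since $c^2-c=-|c|^2\ne0$, the right side of \eqref{eq:log} has a
double pole at $\tau$, so $q_\xi$ has a triple pole. This is impossible,
because $\rho^2q_\xi$ is a polynomial in $t$.

Thus $\rho_t=0$, whence $\omega_\xi=0$ and $q=i\theta_t$. The real and
imaginary parts of \eqref{eq:log} are now \eqref{eq:polar}.
\end{proof}

\begin{lemma}\label{lem:phase}
If $s\ne0$, then $\theta_{tt}=0$.
\end{lemma}

\begin{proof}
Substituting \eqref{eq:psi} into $(a_t)_\eta=(b_t)_\xi$ and using
$a_\eta=b_\xi$, $\omega_\xi=0$, we obtain
\[
i\omega_\eta a+s_\eta\bar a=s_\xi\bar b .
\]
Multiply this by $a/s$ and take real parts. In view of $\Im(a\bar b)=-1$ and
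\eqref{eq:polar}, the result is
\begin{equation}\label{eq:key}
2h+2\omega\theta_t-\theta_t^2
=\frac{r_\eta}{r}\,|a|^2-\frac{r_\xi}{r}\,\Re(a\bar b)
-\omega_\eta\Im\frac{a^2}{s}.
\end{equation}

Fix $\xi,\eta$. Then $r$, $r_\xi$, $r_\eta$, $\omega$, $\omega_\eta$, $h$ are
constants, and so is $\theta_{tt}=-r_\xi/r$. Hence $\theta$ is a polynomial in
$t$, and $\psi_t=i\omega\psi+re^{i\theta}\bar\psi$ is a real linear system
whose coefficients are analytic on the whole $t$-axis. Its solutions $a$, $b$
extend analytically to all $t\in\mathbb R$, and \eqref{eq:key} remains true
for the extensions.

Suppose that $\theta_{tt}\ne0$. The left side of \eqref{eq:key} is then
unbounded as $t\to+\infty$, so we reach a contradiction if $a$ and $b$ are
bounded. Put $\kappa=\theta_t-2\omega$, a nonconstant linear function of $t$,
and $Y=\Im(s\bar\psi^2)$. By \eqref{eq:psi},
\[
(|\psi|^2)_t=2\Re(s\bar\psi^2),\qquad
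(s\bar\psi^2)_t=i\kappa\,s\bar\psi^2+2\rho|\psi|^2 ,
\]
so that $2Y_t=\kappa(|\psi|^2)_t$. Therefore the function
\[
F=|\psi|^2-\frac{2Y}{\kappa}\qquad\text{satisfies}\qquad
F_t=\frac{2\kappa_t}{\kappa^2}\,Y .
\]
Since $|Y|\le r|\psi|^2$, for large $t$ we have $|\psi|^2\le2F$ and
$F_t\le Ct^{-2}F$ with a constant $C$. Thus $F$ is bounded, and so is $\psi$.
\end{proof}

The rest of the analysis depends on whether the function
\[
D=a_t^2-aa_{tt}=z_{tt}z_{tttt}-z_{ttt}^2
\]
vanishes.

\begin{lemma}\label{lem:generic}
If $s\ne0$ and $D\ne0$, then there are real constants $k$, $m$ such that
\begin{gather}
z_{tttt}=2ikz_{ttt}+(k^2+m)z_{tt},\label{eq:C1}\\
z_{t\eta}=\frac{z_\eta z_{ttt}}{z_{tt}}
-2i\,\frac{z_{ttt}^2-2ikz_{tt}z_{ttt}-(k^2+m)z_{tt}^2}{z_{tt}\,I},
\label{eq:C2}
\end{gather}
where
$I=i(z_{tt}\bar z_{ttt}-\bar z_{tt}z_{ttt})-2kz_{tt}\bar z_{tt}\ne0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:phase} and \eqref{eq:polar}, $r_\xi=0$ and
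$\theta_{t\xi}=0$. So $r$, $\omega$ and $k=\theta_t/2$ depend on $\eta$ alone,
and $s_t=2iks$. Eliminating $\bar\psi$ from \eqref{eq:psi} gives
\[
\psi_{tt}=2ik\psi_t+T\psi,\qquad T=T(\eta)=h+2k\omega .
\]
Differentiate this in $\eta$ for $\psi=a$ and in $\xi$ for $\psi=b$, and
subtract. We get $2ik'a_t+T'a=0$, and hence also $2ik'a_{tt}+T'a_t=0$. These
two equations for $2ik'$, $T'$ have determinant $D\ne0$. So $k$ and $T$ are
constants, which is \eqref{eq:C1} with $m=T-k^2$.

Next, \eqref{eq:psi} yields
\begin{gather*}
I=2\Im(\bar aa_t)-2k|a|^2=2(\omega-k)|a|^2+2\Im(s\bar a^2),\\
D=(i\omega a+s\bar a)^2-a(ha+2iks\bar a)=isI .
\end{gather*}
Thus $I\ne0$ and
\begin{equation}\label{eq:W}
ab_t-a_tb=s(a\bar b-\bar ab)=-2is=-2D/I .
\end{equation}
Given \eqref{eq:C1}, the equality of the outer terms is \eqref{eq:C2}.
\end{proof}

\begin{lemma}\label{lem:degenerate}
Let $D\equiv0$. If $a_t\equiv0$, then
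\begin{equation}\label{eq:A}
z_{ttt}=0,\qquad z_{tt\eta}=0 .
\end{equation}
If $a_t\ne0$, then there is a real function $N(\eta)\ne0$ such that
\begin{equation}\label{eq:B}
z_{ttt}=iNz_{tt},\qquad z_{t\eta}=iNz_\eta-iN^{-2}N_\eta z_{tt}.
\end{equation}
\end{lemma}

\begin{proof}
Put $l=a_t/a$. Then $l_t=-D/a^2=0$, so $a_\xi=il^2a$ and
$l_\xi=(a_\xi/a)_t=0$. Thus $l=l(\eta)$ and $z_{ttt}=lz_{tt}$.

If $l\equiv0$, then $a=a(\eta)$, $b_\xi=a'$ and $b_{tt}=-ia'$. Applying
$\partial_\xi$ and $\partial_t^2$ to $\Im(\bar ab)=1$, we find that both the
imaginary and the real part of $\bar aa'$ vanish. So $a'=0$, and \eqref{eq:A}
holds.

If $l\ne0$, the linear equations $z_{ttt}=lz_{tt}$ and \eqref{eq:lin} give
\[
z=S(\eta)e^{lt+il^2\xi}+f(\eta)t+g(\eta).
\]
For fixed $\xi,\eta$ we therefore have $a=ce^{lt}$ and $b=Pe^{lt}+Q$, where
$c\neq0$ is a constant, $P$ is a polynomial in $t$, and $Q=f't+g'$. Equation
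\eqref{eq:jac} becomes
\[
(\bar cP-c\bar P)\,e^{(l+\bar l)t}+\bar cQ\,e^{\bar lt}-c\bar Q\,e^{lt}=2i .
\]
Distinct exponentials are linearly independent over polynomials, so one of the
exponents is zero. This means that $l=iN$ with $N$ real. The three exponents
are then distinct, and so $Q=0$, that is, $f$ and $g$ are constants. Finally,
differentiate $z_t-iNz=f-iN(ft+g)$ in $\eta$:
\[
z_{t\eta}-iNz_\eta=iN_\eta(z-ft-g)=-iN^{-2}N_\eta z_{tt}.\qedhere
\]
\end{proof}

To collect the results, we use \eqref{eq:lin} to rewrite \eqref{eq:jac}, and
add the conjugate of \eqref{eq:lin}:
\begin{equation}\label{eq:base}
z_\xi=iz_{tt},\qquad \bar z_\xi=-i\bar z_{tt},\qquad
\bar z_\eta=-\frac{z_\eta\bar z_{tt}+2}{z_{tt}} .
\end{equation}

\begin{theorem}[Shan'ko]\label{thm}
Locally, the solutions of \eqref{eq:lin}, \eqref{eq:jac} are exactly the
solutions of the following three systems, each of which is passive:
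\begin{enumerate}[\upshape(A)]
\item equations \eqref{eq:base}, \eqref{eq:A} and $\bar z_{ttt}=0$;
\item equations \eqref{eq:base}, \eqref{eq:B} and
$\bar z_{ttt}=-iN\bar z_{tt}$, where $N(\eta)\ne0$ is any real function;
\item equations \eqref{eq:base}, \eqref{eq:C1}, \eqref{eq:C2} and the
conjugate of \eqref{eq:C1}, where $k$, $m$ are any real constants.
\end{enumerate}
More precisely, every solution of {\upshape(A)}, {\upshape(B)} or
{\upshape(C)} solves \eqref{eq:lin}, \eqref{eq:jac}, and every solution of
\eqref{eq:lin}, \eqref{eq:jac} solves one of these systems near each point of
an open dense subset of its domain.
\end{theorem}

The open dense set is implicit in the case distinctions of \cite{Sh16}, and it
cannot be dispensed with (Section~\ref{sec:remarks}).

\begin{proof}
Each system contains \eqref{eq:base} and so implies \eqref{eq:lin},
\eqref{eq:jac}. Conversely, take a solution of \eqref{eq:lin}, \eqref{eq:jac}
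and any open part of its domain. If $D\equiv0$ there,
Lemma~\ref{lem:degenerate} gives (A) or (B) in a smaller box. Otherwise
$D\ne0$ in a smaller box. In that box $s\not\equiv0$, since $a_t=i\omega a$
and $\omega_t=0$ would imply $D=0$. After shrinking the box once more,
Lemma~\ref{lem:generic} gives (C). Passivity is proved in the next section.
\end{proof}

\section{Exact solutions and passivity}

We recall what passivity means \cite{Finikov}. Regard $z$ and $\bar z$ as
independent unknowns. The left sides of the equations and all their
derivatives are called principal, and the other derivatives are called
parametric. In our systems the parametric derivatives are of two kinds:
\begin{enumerate}[(i)]
\item $z$, $z_t$, $z_{tt}$, in (C) also $z_{ttt}$, and the same derivatives
of $\bar z$;
\item $\partial_\eta^nz$, in (A) also $\partial_t\partial_\eta^nz$, for
$n\ge1$.
\end{enumerate}
Rank derivatives lexicographically: by order in $\xi$, then by order in
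$\eta$, then $z$ before $\bar z$, then by order in $t$. Each right side
contains only derivatives of lower rank than the left side. Hence repeated
substitution expresses every principal derivative through parametric ones,
with only $z_{tt}$, $N$ and $I$ in the denominators. The system is
\emph{passive} if any two expressions obtained for the same derivative
coincide, that is, if all its compatibility conditions are identities.

The difference $R$ of two such expressions vanishes on every solution. We
prove that $R\equiv0$ by exhibiting enough solutions, which are essentially
those of \cite[Section~3]{Sh16}. Since $t$ and $\xi$ do not enter the
equations explicitly, it suffices to work at a point $(0,0,\eta_0)$. Prescribe
there any values of $z$, $z_t$, $z_{tt}$, and in (C) of $z_{ttt}$, for which
the denominators are nonzero. Each system has a solution with these values.

\textbf{A.} Take
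\[
z=c\left(\xi-\frac{it^2}{2}+\frac{i\eta}{|c|^2}\right)+ft+g
\]
with suitable complex constants $c\ne0$, $f$, $g$.

\textbf{B.} Take
\[
z=S(\eta)e^{i(Nt-N^2\xi+\alpha)}+ft+g,\qquad N^2SS'=1,
\]
with suitable constants $S(\eta_0)>0$, $\alpha\in\mathbb R$,
$f,g\in\mathbb C$. This function satisfies \eqref{eq:lin}, \eqref{eq:jac} and
$a_t=iNa$, so it solves (B) by Lemma~\ref{lem:degenerate}.

\textbf{C.} The functions of $t,\xi$ that satisfy the constant-coefficient
equations \eqref{eq:lin}, \eqref{eq:C1} form a four-dimensional complex space
$V$, invariant under $\partial_t$ and $\partial_\xi$. The prescribed values
single out an element of $V$. For $z\in V$ put $\hat a=a_t-ika$, so that
$I=2\Im(\bar a\hat a)$. By \eqref{eq:C1},
$(\bar a\hat a)_t=|\hat a|^2+m|a|^2$ is real, so $I_t=0$. On $a$ and $\hat a$
the operator $\partial_\xi$ acts as $-2k\partial_t+i(k^2+m)$, so
$I_\xi=-2kI_t=0$. Therefore
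\[
z_\eta=2\hat a/I
\]
is an ordinary differential equation in $V$, which we solve with the chosen
element as the value at $\eta_0$. For $b=2\hat a/I$ we have $\Im(\bar ab)=1$
and $ab_t-a_tb=-2D/I$, and these are \eqref{eq:jac} and \eqref{eq:C2}.

\medskip
Now replace $\xi$ in these solutions by $\xi+\varphi(\eta)$, and in case A by
$\xi+\varphi(\eta)+t\chi(\eta)$, where $\varphi$, $\chi$ are real functions
vanishing at $\eta_0$. We again get solutions with the prescribed values. In
case A this is seen from the formula. In cases B and C the substitution adds
$\varphi'a$ to $b$, which changes neither $\Im(\bar ab)$ nor $ab_t-a_tb$, and
$b$ enters the equations only through these two quantities.

At our point, $\partial_\eta^nz$ equals $a\varphi^{(n)}(\eta_0)$ plus terms
involving only lower derivatives of $\varphi$. In case A we also have
$\partial_t\partial_\eta^nz=a\chi^{(n)}(\eta_0)$. So each derivative of kind
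(ii) can be moved along a whole line in $\mathbb C$ while those of lower rank
stay fixed. Now $R$ is a polynomial in these derivatives, and a polynomial in
one variable that vanishes on a line is zero. Treating the variables in
descending rank, we conclude that all coefficients of $R$ vanish at the
prescribed values. These coefficients are rational functions of the prescribed
values and their conjugates, and they vanish on an open set. Hence
$R\equiv0$, which completes the proof of Theorem~\ref{thm}.\qed

\section{Remarks on the paper of Yu.\,V.~Shan'ko}\label{sec:remarks}

\textbf{1.} The statement of the theorem is taken from \cite{Sh16}, as is the
plan of finding a common second-order equation in $t$ for $z_\xi$ and
$z_\eta$. The functions $\beta$, $\gamma$ of that paper are related to ours by
$\beta=2\omega$, $\beta^2-\gamma=4\rho$. Our Lemma~\ref{lem:modulus}
corresponds to its Lemma~4, from which we borrow the idea of looking at the
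real zero of $\rho$. The passage to a cubic Schr\"odinger equation through a
moving frame is in the spirit of Hasimoto \cite{Hasimoto}, and $F$ is an
adiabatic invariant of the classical kind.

\textbf{2.} The hardest step in \cite{Sh16} is Lemma~5. There a compatibility
condition is differentiated three times, and the real and imaginary parts of
the resulting $4\times4$ determinant are analysed case by case. This is
replaced by identity \eqref{eq:key} and the bound on $F$. The determinant
identities of Lemmas~1 and~3 of \cite{Sh16} are not needed. The degenerate
branches of its Lemmas~2, 6 and~7 merge into the single case $D\equiv0$.
Passivity, which is left there to direct computation, follows here from the
existence of solutions.

\textbf{3.} The theorem cannot hold near every point. Up to a rotation, the
function
\[
z=e^{(1+i)t-2\xi}-\frac{i\eta}{2}\,e^{(-1+i)t+2\xi}
\]
is one of Khabirov's solutions (No.~8 in \cite[Section~4]{Sh16}). It satisfies
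\eqref{eq:lin}, \eqref{eq:jac} everywhere, and
\[
D=-8i\eta\,e^{2it},\qquad ab_t-a_tb=-2ie^{2it}.
\]
Systems (A) and (B) require $D\equiv0$, while (C) requires
$ab_t-a_tb=-2D/I$ with $I\ne0$. So none of the three holds in a neighbourhood
of a point with $\eta=0$.

\end{document}
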